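\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title[Higher rank divergence on average]{Divergence on average for higher rank actions:\\ a short proof and the exact dimension}
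\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~Kim stated that, in the closed horosphere of dimension $d-1$ in the space of unimodular lattices in $\bR^d$, the points that diverge on average under the expanding diagonal semigroup form a set of Hausdorff dimension at most $\frac{d-1}{2}$. We give a short elementary proof for $d=3$, and we show that the statement is false for every $d\ge4$: the dimension is exactly $d-2$. The same short proof gives the bound $\frac{d-1}{2}$ in all dimensions once the vectors of infinite uniform Diophantine exponent are removed.

We also prove Kim's application, unchanged and for every $d\geq 3$: the exceptions to the inhomogeneous uniform version of Littlewood's conjecture have dimension between $1$ and $\frac{d-1}{2}$.
\end{abstract}

\maketitle

\section{Introduction}

By theorems of Margulis and Dani, a unipotent trajectory in the space of lattices loses no mass to the cusp. A diagonal trajectory may lose all of it. This matters particularly in higher rank, because measure rigidity says nothing about an orbit whose averages tend to zero. One therefore wants to know how many such orbits there are.

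Kim \cite{Kim24} took up this question and stated a bound for their Hausdorff dimension. The purpose of this paper is to give a much shorter argument. \emph{His statement cannot be proved as it stands, because it is false for $d\ge4$.} We prove it as stated for $d=3$. For general $d$ we prove it outside an explicit set of points that diverge for an elementary reason, and we determine the true dimension.

\subsection{One-dimensional diagonal flows}
Let $d\ge3$, $n=d-1$, $G=\SL_d(\bR)$, $\Gamma=\SL_d(\bZ)$ and $X=G/\Gamma$. Put
$$u(\bxi)=\begin{pmatrix}\operatorname{Id}_n&\bxi\\0&1\end{pmatrix},\qquad U=\{u(\bxi):\bxi\in\bR^n\}.$$
Dani \cite{Dan85} showed that $u(\bxi)\Gamma$ diverges under $\operatorname{diag}(e^t,\ldots,e^t,e^{-nt})$ exactly when $\bxi$ is singular. The singular vectors have Hausdorff dimension $\frac{n^2}{n+1}$ \cite{Che11,CC16}. Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite{KKLM17} obtained the same upper bound for divergence on average, using the contraction of a height function. Their bound extends to matrices, and it is sharp there too \cite{DFSU24}.

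\subsection{Higher rank diagonal actions}
For $\btau\in\bR^n$ let
$$a_{\btau}=\operatorname{diag}\big(e^{\tau_1},\ldots,e^{\tau_n},e^{-(\tau_1+\cdots+\tau_n)}\big).$$
These matrices form the group $A$, and those with all $\tau_j>0$ form the semigroup $A^+$.

\begin{defi}
A point $x\in X$ is \emph{$A^+$-divergent on average} if, for every compact $K\subset X$,
$$\#\{\btau\in\{1,\ldots,N\}^n:a_{\btau}x\in K\}=o(N^n)\qquad(N\to\infty).$$
We write $\cW$ for the set of $\bxi\in\bR^n$ for which $u(\bxi)\Gamma$ has this property.
\end{defi}

Divergent orbits of the whole group $A$ have an algebraic description \cite{TW03}, and divergence under cones in product spaces is studied in \cite{GW26}. For divergence on average, the main theorem of \cite[Theorem 1.3]{Kim24} asserts that
\begin{equation}\label{eq:Kim}
\dim_H\{x\in U\Gamma:x\text{ is $A^+$-divergent on average}\}\le\frac{d-1}{2}.
\end{equation}

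Here is a counterexample. If $\xi_1=0$, then every vector of $a_{\btau}u(\bxi)\bZ^d$ has its first coordinate in $e^{\tau_1}\bZ$, so the dual lattice contains a vector of length $e^{-\tau_1}$. Hence $a_{\btau}u(\bxi)\Gamma$ can lie in a given compact set only for bounded $\tau_1$. Thus $\cW$ contains a hyperplane. Its dimension $d-2$ exceeds $\frac{d-1}{2}$ as soon as $d\ge4$.

The same mechanism works when rational relations hold only approximately. An \emph{integral form} is a nonzero function $f(\bxi)=m_0+m_1\xi_1+\cdots+m_n\xi_n$ with integer coefficients. We call $m_1,\ldots,m_n$ its \emph{slopes}. Let $\cS$ be the set of $\bxi$ with the following property: for every $\omega>0$ and all sufficiently large $H$, some integral form with slopes at most $H$ in absolute value satisfies $|f(\bxi)|\le H^{-\omega}$. In the usual terminology, these are the vectors whose uniform exponent, as a linear form, is infinite.

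\begin{thm}\label{thm:upper}
For every $d\ge3$ we have $\dim_H(\cW\setminus\cS)\le\frac{d-1}{2}$.
\end{thm}

\begin{thm}\label{thm:exact}
For every $d\geq3$ we have $\cS\subseteq\cW$ and $\dim_H\cS=d-2$. Consequently
$$\dim_H\{x\in U\Gamma:x\text{ is $A^+$-divergent on average}\}=d-2.$$
In particular, \eqref{eq:Kim} holds if and only if $d=3$.
\end{thm}

Removing only the rational hyperplanes would not repair \eqref{eq:Kim}. Khintchine \cite{Khi26} constructed pairs $(\xi_1,\xi_2)$ of infinite uniform exponent with $1,\xi_1,\xi_2$ linearly independent over $\bQ$. For such a pair $\{(\xi_1,\xi_2)\}\times\bR^{d-3}$ lies in $\cS$, and almost none of its points lie on a rational hyperplane. Its dimension exceeds $\frac{d-1}{2}$ for $d\ge6$.

\subsection{Inhomogeneous uniform version of Littlewood's conjecture}
Write $\|\cdot\|_\bZ$ for the distance to $\bZ$. Let $\Xi$ be the set of $\bxi\in\bR^n$ such that
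$$\liminf_{q\to\infty}\,q\prod_{j=1}^n\|q\xi_j-\theta_j\|_\bZ>0\qquad\text{for some }\btheta\in\bR^n.$$
For $d=3$, Shapira \cite{Sha11} solved a problem of Cassels by showing that almost no pair is exceptional in this way. Bugeaud \cite[Problem 24]{Bug14} asked whether all exceptions lie on rational lines, and Moshchevitin \cite{Mos26} has recently shown that they do not. The following statement is \cite[Theorem 1.6]{Kim24}. The proof there relies on \eqref{eq:Kim}, so we give a new one.

\begin{thm}\label{thm:Littlewood}
For every $d\ge3$ we have $1\le\dim_H\Xi\le\frac{d-1}{2}$.
\end{thm}

\subsection{Discussion of the proofs}
The starting point is due to Kim. Let $\be_1,\be_2,\ldots$ be the standard basis vectors. A trajectory that diverges on average stays mostly in the cusp along some ray parallel to $\be_i$, for each $i$. Such a ray expands $\xi_i$ twice as fast as the other coordinates. Each ray should therefore cost half a dimension, and the $n$ costs should add up.

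To justify this, \cite{Kim24} modifies the Benoist--Quint height function, builds two further families of height functions from it, approximates their supports by boxes, and runs an induction over dyadic time scales. The contraction estimate \cite[Proposition 2.7]{Kim24} used there fails for all $d\geq 3$ at the points $x=a_{\btau}\Gamma$ with $\tau_j$ large for some $j\ne i$. Indeed, all the lattices $a_{t\be_i}u(s\be_i)x$ then share the short dual vector $e^{-\tau_j}\be_j$, so none of them returns to the chosen compact set.

We attach heights to \emph{cubes in $\bR^n$} instead of lattices. Expand $\bxi$ in a large base $B$. Under a Diophantine condition, one more digit multiplies the $i$-th height by a factor that depends only on the new digit of $\xi_i$ and has mean $O(\log B)$. Digits of different coordinates are independent, so the means multiply. If the $i$-th ray stays in the cusp, the $i$-th height must grow on average by $B^{1/2}$ per digit. One application of Markov's inequality then gives Theorem~\ref{thm:upper}.

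The shape of our height, including the weights $\varepsilon^{k(d-k)}$, comes from Benoist and Quint \cite{BQ12}, who built on Eskin, Margulis and Mozes \cite{EMM98}; see also \cite{Shi20,Kha20}. Measuring a subgroup by the supremum of its covolume over a ball goes back to Kleinbock and Margulis \cite{KM98}. Here it lets an elementary inequality for affine maps replace the ``mother inequality'' of \cite{BQ12}. The passage from contraction to dimension follows \cite{KKLM17}. Shah and Yang \cite{SY23} earlier used a Diophantine condition to control the Benoist--Quint function. We use no contraction estimate from these papers. The only outside facts needed for Theorems~\ref{thm:upper} and~\ref{thm:exact} are Mahler's criterion and the standard covolume inequality \eqref{eq:covol}.

For Theorem~\ref{thm:Littlewood} we use measure rigidity, as \cite{EKL06} and \cite{Kim24} do. We need it only for $d=3$, since a projection argument reduces the general case to pairs.

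\subsection{Structure of the paper}
Section~2 defines the heights and proves the one-digit estimate. Section~3 turns it into a covering bound. Theorems~\ref{thm:upper} and~\ref{thm:exact} are proved in Section~4. Section~5, which is not needed for those two theorems, proves Theorem~\ref{thm:Littlewood}.

\section{Height functions for one-dimensional actions}

\subsection{Notation}
All norms are supremum norms in the standard bases, including the basis $\be_I$ of $\bigwedge^k\bR^d$. Constants implied by $\ll$ depend only on $d$. The sets $\cW$, $\cS$ and $\Xi$ are $\bZ^n$-periodic, so we work in $[0,1)^n$.

Fix positive integers $B\ge8$, $\omega$ and $R$, with $R$ so large that $P:=e^{nR}\ge2nB$. Let $\cD_{\omega,R}$ be the set of $\bxi\in[0,1)^n$ such that
$$|f(\bxi)|>e^{-\omega R}\quad\text{for every integral form $f$ with slopes in }[-P^2,P^2].$$

A \emph{cube of level $l$} is a set $B^{-l}(\mathbf m+[0,1)^n)\subseteq[0,1)^n$ with $\mathbf m\in\bZ^n$. We write $Q_l(\bxi)$ for the one containing $\bxi$. A cube $Q$ contains $B^n$ cubes of the next level, its \emph{children}. They are indexed by $n$ \emph{digits} in $\{0,\ldots,B-1\}$, one for each coordinate. The side of $Q$ is always denoted by $r$. Put
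$$t_l=\tfrac l2\log B,\qquad l_0=(\omega+2n)R.$$
A cube of level $l$ has $r^{-1/2}=e^{t_l}\ge e^l$, so
\begin{equation}\label{eq:small}
r^{-1/2}\ge P^2e^{\omega R}\qquad\text{if }l\ge l_0.
\end{equation}
For a map $F$ on $Q$ we write $\|F\|_Q=\sup_Q\|F\|$.

\begin{lem}\label{lem:affine}
Let $F,F'$ be affine maps from $\bR^n$ to normed spaces, and let $Q'$ be a child of $Q$. Then
\begin{enumerate}
\item $r\|\partial_jF\|\le2\|F\|_Q$ for every $j$;
\item $\|F\|_Q\ll B\|F\|_{Q'}$;
\item $\|F\|_Q\|F'\|_Q\le9\sup_Q\big(\|F\|\,\|F'\|\big)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), compare the two ends of an edge. Part (2) follows from (1) applied to $Q'$. For (3), scale so that both suprema on the left equal $1$. Let them be attained at points $p$ and $p'$ of $\overline Q$, respectively. If $\|F(p')\|\ge\frac13$ or $\|F'(p)\|\ge\frac13$, we are done. Otherwise both norms are at least $\frac13$ at the midpoint of $p$ and $p'$.
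\end{proof}

\subsection{The height of a cube}
For $1\le i\le n$ let $\Sigma_i$ be the set of $\bsig\in\bR^n$ with
$$\sigma_j\in\{1,\ldots,R\}\quad(j\ne i),\qquad\sigma_i=-\tfrac12\sum_{j\ne i}\sigma_j.$$
In the rest of this section $i$ and $\bsig\in\Sigma_i$ are fixed. The $i$-th and $d$-th diagonal entries of $a_{\bsig}$ are equal, and the others exceed $1$. Its eigenvalue $\lambda_I$ on $\be_I$ lies in $[P^{-1},P]$.

Let $\Delta\subseteq\bZ^d$ be a primitive subgroup of rank $k$, and let $w=\sum w_I\be_I$ be the wedge product of a basis of $\Delta$ (with $w=1$ if $k=0$). Put
$$y(\bxi)=y_\Delta(\bxi)=a_{\bsig}u(\bxi)w.$$
With the notation $I_j=(I\setminus\{j\})\cup\{d\}$, the coordinates of $y$ are
\begin{equation}\label{eq:coord}
y_I=\begin{cases}\lambda_Iw_I&\text{if }d\in I,\\
\lambda_If_I(\bxi)&\text{if }d\notin I,\end{cases}
\qquad\text{where }\ f_I(\bxi)=w_I+\sum_{j\in I}\pm w_{I_j}\xi_j.
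\end{equation}
In particular $y$ is affine. Split it as $y=y^++y^0+y^-$. Here $y^+$ collects the coordinates with $i\in I$ and $d\notin I$, the constant vector $y^-$ collects those with $d\in I$ and $i\notin I$, and $y^0$ collects the rest. Then
$$a_{t\be_i}y=e^ty^++y^0+e^{-t}y^-.$$

Let $\varepsilon=c/B$ and $\rho_k=\varepsilon^{k(d-k)}$. The constant $c=c(d)\in(0,1)$ will be taken small in the next subsection; no implied constant depends on it. For $1\le k\le d-1$ define
$$\varphi(\Delta,Q)=\begin{cases}\rho_k/\|y^+\|_Q&\text{if }\inf_Q\|y^0\|\le\rho_k,\\0&\text{otherwise.}\end{cases}$$
The \emph{height} of $Q$ is
$$\alpha(Q)=\max\Big\{r^{-1/2},\ \sup_\Delta\varphi(\Delta,Q)\Big\},$$
where $\Delta$ runs over the primitive subgroups of ranks $1,\ldots,d-1$.

Let $K\subset X$ be the set of lattices with no nonzero vector of norm less than $\rho_1/2$. It is compact by Mahler's criterion, and it depends only on $d$ and $B$. Put
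$$x_l(\bxi)=a_{\bsig+t_l\be_i}u(\bxi)\Gamma.$$
We call $l$ a \emph{return} of $\bxi$ along $\bsig$ if $x_l(\bxi)\in K$.

\begin{lem}\label{lem:basic}
Let $Q=Q_l(\bxi)$.
\begin{enumerate}
\item $\alpha(Q)\le2P/r$.
\item If $l$ is not a return of $\bxi$, then $\alpha(Q)=\sup_\Delta\varphi(\Delta,Q)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Consider the forms $f_I$ with $i\in I$ and $d\notin I$. If one of them is nonzero, then $\|f_I\|_Q\ge r/2$, so $\varphi(\Delta,Q)\le2P/r$. Suppose they all vanish identically. Since $k<d$, every $w_J$ with $J\cap\{i,d\}\ne\emptyset$ occurs among their coefficients, and so is zero. Then $y=y^0=a_{\bsig}w$ has norm at least $1$, and $\varphi(\Delta,Q)=0$.

(2) There is a $\Delta$ of rank one with $\|a_{t_l\be_i}y(\bxi)\|<\rho_1/2$. In rank one $y^+$ depends only on $\xi_i$, and its slope has norm $\|y^-\|$. Hence
$$\|y^+\|_Q\le\tfrac12\rho_1\big(e^{-t_l}+re^{t_l}\big)=\rho_1r^{1/2}.$$
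Also $\|y^0(\bxi)\|\le\rho_1$, so $\varphi(\Delta,Q)\ge r^{-1/2}$.
\end{proof}

\subsection{The one-digit estimate}
Let $Q$ be a cube of level at least $l_0$. Call $\Delta$ \emph{active} if $\varphi(\Delta,Q')>\alpha(Q)$ for some child $Q'$ of $Q$. By Lemma~\ref{lem:affine}(2), an active subgroup of rank $k$ satisfies
\begin{equation}\label{eq:active}
\inf_Q\|y^0\|\le\rho_k,\qquad\|y^+\|_Q\ll\frac{B\rho_k}{\alpha(Q)}.
\end{equation}

We recall the covolume inequality \cite[Lemma 5.6]{EMM98}. If $\Delta,\Delta'\subseteq\bZ^d$ are primitive and $\Delta''$ is the smallest primitive subgroup containing both, then for all $g\in G$
\begin{equation}\label{eq:covol}
\operatorname{covol}\big(g(\Delta\cap\Delta')\big)\operatorname{covol}(g\Delta'')\le\operatorname{covol}(g\Delta)\operatorname{covol}(g\Delta').
\end{equation}
The covolume of $g\Delta$ is the Euclidean norm of $gw$.

\begin{lem}\label{lem:unique}
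There is at most one active subgroup of each rank.
\end{lem}
\begin{proof}
Write $\alpha(Q)=e^t$, so that $e^t\ge r^{-1/2}\ge P^2$. Let $\Delta$ be active of rank $k$. We first bound all of $a_{t\be_i}y$ on $Q$.

Since $\lambda_I=\lambda_{I_i}$ whenever $i\in I$ and $d\notin I$, formula \eqref{eq:coord} gives $\|y^-\|=\|\partial_iy^+\|$. It also gives $\|\partial_jy^0\|\le P^2\|y^-\|$ for every $j$. By Lemma~\ref{lem:affine}(1),
$$e^{-t}\|y^-\|\le2e^{-t}r^{-1}\|y^+\|_Q\le2e^t\|y^+\|_Q,$$
$$\|y^0\|_Q\le\rho_k+nrP^2\|y^-\|\le\rho_k+2ne^t\|y^+\|_Q.$$
So \eqref{eq:active} yields $\|a_{t\be_i}y\|_Q\ll B\rho_k$.

Suppose that $\Delta'\ne\Delta$ is also active of rank $k$. Then $\Delta\cap\Delta'$ and $\Delta''$ have ranks $k-j$ and $k+j$ for some $j\ge1$. Apply \eqref{eq:covol} at each point of $Q$, and then Lemma~\ref{lem:affine}(3). This gives
$$\|a_{t\be_i}y_{\Delta\cap\Delta'}\|_Q\,\|a_{t\be_i}y_{\Delta''}\|_Q\ll B^2\rho_k^2=B^2\varepsilon^{2j^2}\rho_{k-j}\rho_{k+j}\le c^2\rho_{k-j}\rho_{k+j}.$$
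If $c$ is small, one of these two subgroups, say $\Delta_*$ of rank $k_*$, satisfies $\|a_{t\be_i}y_{\Delta_*}\|_Q<\rho_{k_*}$. The rank $k_*$ is neither $0$ nor $d$, since both sides would then equal $1$. Hence $\varphi(\Delta_*,Q)>e^t=\alpha(Q)$, which is impossible.
\end{proof}

\begin{prop}[One-digit estimate]\label{prop:digit}
Let $Q$ be a cube of level at least $l_0$ that meets $\cD_{\omega,R}$. There is a function $\beta:\{0,\ldots,B-1\}\to[1,\infty)$ of mean $\ll\log B$ such that
$$\sup_\Delta\varphi(\Delta,Q')\le\beta(b)\,\alpha(Q)$$
for every child $Q'$ of $Q$, where $b$ is the $i$-th digit of $Q'$.
\end{prop}
\begin{proof}
Let $\Delta$ be active. Choose a coordinate $y_I$ of $y^+$ with $\|y_I\|_Q=\|y^+\|_Q$. Then $f=f_I$ is an integral form; let $m_1,\ldots,m_n$ be its slopes. Since $\rho_k/\|y^+\|_Q=\varphi(\Delta,Q)\le\alpha(Q)$, every child $Q'$ satisfies
\begin{equation}\label{eq:ratio}
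\varphi(\Delta,Q')\le\frac{\|f\|_Q}{\|f\|_{Q'}}\,\alpha(Q).
\end{equation}

We claim that the slope $m_i$ dominates the others. For $j\ne i$, the slope $m_j$ is either $0$ or $\pm w_{I_j}$ with $i,d\in I_j$. In the second case $\lambda_{I_j}w_{I_j}$ is a constant coordinate of $y^0$. So $|m_j|\le P$ by \eqref{eq:active}. Next, $B\rho_k\le c$, so for small $c$ we obtain from \eqref{eq:active} and \eqref{eq:small} that
$$\|f\|_Q\le P\|y^+\|_Q\le Pr^{1/2}\le e^{-\omega R}.$$
As $Q$ meets $\cD_{\omega,R}$, some slope exceeds $P^2$ in absolute value, and it can only be $m_i$. Because $P\ge2nB$, it follows that
\begin{equation}\label{eq:dominant}
\sum_{j\ne i}|m_j|\le\frac{|m_i|}{2B}.
\end{equation}

Let $Q''$ be a child that minimizes $\|f\|_{Q''}$, and let $b_\Delta$ be its $i$-th digit. Let $Q'$ be a child with $i$-th digit $b$, and put $s=1+|b-b_\Delta|$. The closures of $Q'$ and $Q''$ contain points whose $i$-th coordinates differ by $sr/B$. Comparing the values of $f$ at these points and using \eqref{eq:dominant}, we get
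$$2\|f\|_{Q'}\ge\frac{|m_i|sr}{B}-\frac{|m_i|r}{2B}\ge\frac{|m_i|sr}{2B}.$$
On the other hand, $\|f\|_Q\le\|f\|_{Q'}+2|m_i|r$. Hence the ratio in \eqref{eq:ratio} is at most $1+8B/s$. The function
$$\beta(b)=1+\sum_{\Delta\text{ active}}\frac{8B}{1+|b-b_\Delta|}$$
therefore satisfies the required inequality. By Lemma~\ref{lem:unique} the sum has at most $n$ terms, so the mean of $\beta$ is $\ll\log B$.
\end{proof}

\section{A covering estimate for higher rank actions}
We now use all $n$ directions at once.

\begin{prop}\label{prop:cover}
Let $N>l_0$, and choose $\bsig^{(i)}\in\Sigma_i$ for each $1\le i\le n$. Let $Z\subseteq\cD_{\omega,R}$. Suppose that, for each $i$, every $\bxi\in Z$ has at most $R$ returns along $\bsig^{(i)}$ in the range $l_0<l\le N$. Then $Z$ meets at most
$$(C\log B)^{nN}B^{nN/2+3nl_0}$$
cubes of level $N$, where $C\ge1$ depends only on $d$.
\end{prop}
\begin{proof}
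Let $\alpha_i$ be the height associated with $\bsig^{(i)}$. Let $\beta_{i,Q}$ be the corresponding function from Proposition~\ref{prop:digit}, and put $\beta_{i,Q}=1$ if $Q$ misses $\cD_{\omega,R}$. Write $b_{i,l}(\bxi)$ for the $i$-th digit of $Q_l(\bxi)$, and define
$$\psi_i(\bxi)=\prod_{l=l_0+1}^N\beta_{i,Q_{l-1}(\bxi)}\big(b_{i,l}(\bxi)\big),\qquad\psi=\prod_{i=1}^n\psi_i.$$
The function $\psi$ is constant on cubes of level $N$. Under normalized Lebesgue measure on a cube, the next $n$ digits are independent and uniformly distributed. Integrating out one level at a time, starting from the last, gives
\begin{equation}\label{eq:mean}
\int_{[0,1)^n}\psi\le(C\log B)^{nN}.
\end{equation}

Now let $\bxi\in Z$ and $Q_l=Q_l(\bxi)$. Proposition~\ref{prop:digit} and the definition of the height give
\begin{equation}\label{eq:step}
\alpha_i(Q_l)\le\max\big\{B^{1/2},\,\beta_{i,Q_{l-1}}(b_{i,l})\big\}\,\alpha_i(Q_{l-1})\qquad(l_0<l\le N).
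\end{equation}
By Lemma~\ref{lem:basic}(2), the term $B^{1/2}$ can be omitted unless $l$ is a return. By Lemma~\ref{lem:basic}(1), $\alpha_i(Q_{l_0})\le2PB^{l_0}\le B^{2l_0}$. Multiplying over $l$, we find
$$B^{N/2}\le\alpha_i(Q_N)\le B^{2l_0+R/2}\psi_i(\bxi)\le B^{3l_0}\psi_i(\bxi).$$
Thus $\psi\ge B^{nN/2-3nl_0}$ on each cube of level $N$ that meets $Z$. These cubes have volume $B^{-nN}$, so \eqref{eq:mean} gives the stated bound.
\end{proof}

\section{Hausdorff dimension of divergent on average trajectories}
We use the following form of the Borel--Cantelli lemma. Suppose that, for fixed $\gamma$ and $\kappa>0$, each set $Z_R$ is covered by $e^{(\gamma+o(1))\kappa R}$ cubes of side $e^{-\kappa R}$. Then $\dim_H\limsup_RZ_R\le\gamma$.

\subsection{Upper bound}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\bxi\in[0,1)^n\setminus\cS$. There are $\omega_0$ and arbitrarily large $H$ such that $|f(\bxi)|>H^{-\omega_0}$ for all integral forms with slopes in $[-H,H]$. Taking $R=\lfloor\frac{\log H}{2n}\rfloor$ and an integer $\omega\ge4n\omega_0$, we see that $\bxi\in\cD_{\omega,R}$ for infinitely many $R$. It therefore suffices to fix $\omega$ and bound the dimension of
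$$\cW_\omega=\cW\cap\limsup_{R\to\infty}\cD_{\omega,R}.$$

Fix $B\ge8$ and an integer $M>\omega+2n$, and put $N=MR$. Let $\bxi\in\cW$ and $1\le i\le n$. Consider the points $\bsig+t_l\be_i$ with $\bsig\in\Sigma_i$ and $l_0<l\le N$. Rounding down their $i$-th coordinates produces distinct points of $\{1,\ldots,\lceil N\log B\rceil\}^n$. Apply divergence on average to the compact set $\bigcup_{0\le s\le1}a_{-s\be_i}K$. It shows that the total number of returns of $\bxi$ in this range, summed over $\bsig\in\Sigma_i$, is $o(R^n)$. Since $\#\Sigma_i=R^{n-1}$, for every large $R$ there is a $\bsig\in\Sigma_i$ along which $\bxi$ has at most $R$ returns.

Let $Z_R$ be the set of $\bxi\in\cD_{\omega,R}$ that admit such a $\bsig$ for every $i$. We have shown that $\cW_\omega\subseteq\limsup_RZ_R$. There are at most $R^{n^2}$ choices of $(\bsig^{(1)},\ldots,\bsig^{(n)})$, and Proposition~\ref{prop:cover} applies to each of them. Hence
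$$\dim_H\cW_\omega\le\frac n2+\frac{n\log(C\log B)}{\log B}+\frac{3n(\omega+2n)}{M}.$$
Letting $M$ and $B$ tend to infinity gives $\dim_H\cW_\omega\le n/2$.
\end{proof}

\subsection{Lower bound and the exact dimension}
\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\bxi\in\cS$ and $0<\delta<1$. For every large $N$ there is an integral form $f$ with slopes $|m_j|\le e^{\delta N/2}$ and $|f(\bxi)|\le e^{-(n+1)N}$. The dual of the lattice $a_{\btau}u(\bxi)\bZ^d$ contains the nonzero vector
$$\big(m_1e^{-\tau_1},\ldots,m_ne^{-\tau_n},\,-e^{\tau_1+\cdots+\tau_n}f(\bxi)\big).$$
For $\btau\in[\delta N,N]^n$ this vector has norm at most $e^{-\delta N/2}$. Duality is a homeomorphism of $X$, so for large $N$ none of these lattices lies in a given compact set. At most $n\delta N^n$ points of $\{1,\ldots,N\}^n$ lie outside $[\delta N,N]^n$. As $\delta$ is arbitrary, $\bxi\in\cW$.

The set $\cS$ contains the hyperplane $\xi_1=0$, so $\dim_H\cS\ge n-1$. For the reverse inequality, fix $\omega$. There are $\ll e^{2n(n+1)R}$ integral forms with slopes in $[-P^2,P^2]$ that satisfy $|f|\le e^{-\omega R}$ somewhere in $[0,1)^n$. Each is nonconstant, and satisfies this inequality only within distance $e^{-\omega R}$ of a hyperplane. Therefore
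\begin{equation}\label{eq:nonDioph}
\begin{gathered}
[0,1)^n\setminus\cD_{\omega,R}\ \text{ is covered by }\ll e^{(2n(n+1)+(n-1)\omega)R}\\ \text{cubes of side }e^{-\omega R}.
\end{gathered}
\end{equation}
A point of $\cS$ lies outside $\cD_{\omega,R}$ for all large $R$. Hence $\dim_H\cS\le n-1+2n(n+1)/\omega$, and we let $\omega\to\infty$.

Finally, $n/2\le n-1$, so Theorem~\ref{thm:upper} gives $\dim_H\cW=n-1=d-2$. The map $\bxi\mapsto u(\bxi)\Gamma$ is a local diffeomorphism onto $U\Gamma$, which completes the proof.
\end{proof}

\section{The set of exceptions to the inhomogeneous Littlewood conjecture}
Until \S\ref{sec:pairs} we take $d=3$. Fix $m\in\bN$. Let $\Xi(m)$ be the set of $\bxi\in[0,1)^2$ for which some $\btheta\in\bR^2$ satisfies
$$q\|q\xi_1-\theta_1\|_\bZ\|q\xi_2-\theta_2\|_\bZ\ge1/m\qquad\text{for all integers }q\ge m.$$

\subsection{The space of grids and measure rigidity}
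Let $\widehat X=(G\ltimes\bR^3)/(\Gamma\ltimes\bZ^3)$ be the space of \emph{grids}, that is, translates of unimodular lattices. The projection $\pi:\widehat X\to X$ is proper. We use two rigidity theorems.

\begin{thm}\label{thm:rigidity}
Let $d=3$.
\begin{enumerate}
\item \cite[Corollary 1.4]{EKL06} An $A$-invariant ergodic probability measure on $X$ with positive entropy for some $a\in A$ is the Haar measure.
\item \cite[Theorem 1.3]{EL18} Let $\widehat\mu$ be an $A$-invariant ergodic probability measure on $\widehat X$. If $\pi_*\widehat\mu$ has positive entropy for some $a\in A$, then $\widehat\mu$ is supported on a single orbit of its stabilizer in $G\ltimes\bR^3$.
\end{enumerate}
\end{thm}

The set $O=\{v\in\bR^3:v_3>0,\ |v_1v_2v_3|<1/m\}$ is open and $A$-invariant. So the set $\widehat Y$ of grids disjoint from $O$ is closed and $A$-invariant, and so is $Y=\pi(\widehat Y)$. Let $X\cup\{\infty\}$ be the one-point compactification of $X$, with a fixed metric.

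\begin{lem}\label{lem:zero}
Let $\mu$ be a probability measure on $Y\cup\{\infty\}$ that is invariant under a closed cocompact subgroup $A_0$ of $A$. Then $h_\mu(a)=0$ for every $a\in A_0$.
\end{lem}
\begin{proof}
Suppose not. Discard the mass at infinity, average over $A/A_0$, and pass to an ergodic component. This gives an $A$-invariant ergodic probability measure on $Y$ with positive entropy. By Theorem~\ref{thm:rigidity}(1) it is the Haar measure.

Since $\pi$ is proper and $A$ is abelian, this measure lifts to an $A$-invariant measure on $\widehat Y$. An ergodic component $\widehat\mu$ of the lift still projects to Haar measure. The stabilizer $L$ of $\widehat\mu$ contains $A$, and it projects onto $G$ by Theorem~\ref{thm:rigidity}(2). The Lie algebra of $L$ is spanned by weight vectors of $A$, and no root of $G$ is a weight of $\bR^3$. Hence $L$ contains all root subgroups of $G$, and so contains $G$. Thus $\widehat Y$ contains a $G$-orbit. This is absurd, because $G$ moves any nonzero vector into $O$.
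\end{proof}

\subsection{Counting exceptional pairs}
In the setting of Proposition~\ref{prop:cover}, call a return $l$ of $\bxi\in Z$ along $\bsig^{(i)}$ \emph{forced} if the children of $Q_{l-1}(\bxi)$ that meet $Z$ have at most three distinct $i$-th digits.

\begin{lem}\label{lem:forced}
Proposition~\ref{prop:cover} remains true, with $C+3$ in place of $C$, if forced returns are not counted.
\end{lem}
\begin{proof}
Whenever the children of $Q$ that meet $Z$ have at most three distinct $i$-th digits, add $B$ to $\beta_{i,Q}$ at those digits. The mean increases by at most $3$. The term $B^{1/2}$ in \eqref{eq:step} can now be omitted at forced returns as well. The rest of the proof is unchanged.
\end{proof}

Let $\cN(E,T)$ be the number of cubes of the standard grid of side $e^{-T}$ that meet a set $E$.

\begin{prop}\label{prop:pairs}
For every $\omega\in\bN$,
$$\limsup_{\kappa\to\infty}\ \limsup_{R\to\infty}\frac{\log\cN\big(\Xi(m)\cap\cD_{\omega,R},\,\kappa R\big)}{\kappa R}\le1.$$
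\end{prop}
\begin{proof}
Fix $B\ge8$ and an integer $M>\omega+4$, and put $N=MR$. Let $E_R$ consist of one point of $\Xi(m)\cap\cD_{\omega,R}$ from each cube of level $N$ that meets this set. We will show that
\begin{equation}\label{eq:goal}
\limsup_{R\to\infty}\frac{\log\#E_R}{N\log B}\le1+\frac{2\log((C+3)\log B)}{\log B}+\frac{6(\omega+4)}M.
\end{equation}
The proposition follows by taking $M=\lceil\kappa/\log B\rceil$, letting $\kappa\to\infty$, and then letting $B\to\infty$. We pass to a sequence of $R$ that realizes the upper limit in \eqref{eq:goal}, and we may assume $E_R\ne\emptyset$.

\emph{Limit measures.} For $i=1,2$, let $\mu_{i,R}$ be the law of $a_{\bsig+t_l\be_i}u(\bxi)\Gamma$, where $\bxi\in E_R$, $\bsig\in\Sigma_i$ and $l\in(l_0,N]$ are independent and uniform. Along a subsequence, $\mu_{i,R}$ converges to a probability measure $\mu_i$ on $X\cup\{\infty\}$. The points $\bsig+t_l\be_i$ fill a box in a fixed lattice of $\bR^2$, and both sides of the box grow with $R$. So $\mu_i$ is invariant under a lattice in $A$ that contains $g_i=a_{t_1\be_i}$.

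For $\bxi\in\Xi(m)$ and a corresponding $\btheta$, the points of the grid $a_{\btau}\big(u(\bxi)\bZ^3-(\btheta,0)\big)$ that lie in $O$ have last coordinate at most $me^{-\tau_1-\tau_2}$. For our $\btau$ we have $\tau_1+\tau_2\ge t_{l_0}\to\infty$, so every limit of these grids misses $O$. As $\pi$ is proper, $\mu_i$ is supported on $Y\cup\{\infty\}$. Lemma~\ref{lem:zero} gives $h_{\mu_i}(g_i)=0$.

\emph{Itineraries carry little information.} Choose $p\in\bN$ such that $u(\bzeta)x\ne x$ whenever $x\in K$ and $0<\|\bzeta\|\le B^{-p}$. Put $W=2M(p+1)$. By compactness, every finite partition $\cP$ of $X\cup\{\infty\}$ into sufficiently small sets has the following property:
\begin{equation}\label{eq:partition}
\begin{gathered}
\text{if $x\in K$, $\|\bzeta\|\le B^{-p}$, and $x,u(\bzeta)x$ share an atom of $\cP$,}\\ \text{then }\|\bzeta\|<B^{-W}.
\end{gathered}
\end{equation}
Fix such a partition whose atoms have boundaries that are null for $\mu_1$ and $\mu_2$.

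The \emph{itinerary} of $\bxi$ along $\bsig\in\Sigma_i$ is the sequence of atoms containing $x_l(\bxi)$ for $l_0<l\le N$. Let $H(\bsig)$ be its Shannon entropy when $\bxi$ is uniform in $E_R$. For fixed $k$ and large $R$, subadditivity and concavity of entropy give, as in Misiurewicz's proof of the variational principle \cite[Theorem 8.6]{Wal82},
$$\frac1{\#\Sigma_i}\sum_{\bsig\in\Sigma_i}H(\bsig)\le\frac Nk\,H_{\mu_{i,R}}\Big(\bigvee_{s=0}^{k-1}g_i^{-s}\cP\Big)+2k\log\#\cP.$$
Divide by $N$, let $R\to\infty$, and then let $k\to\infty$. Since $h_{\mu_i}(g_i)=0$, we can choose $\bsig^{(i)}\in\Sigma_i$, depending on $R$, with $H(\bsig^{(i)})=o(N)$.

\emph{Few points share their itineraries.} Let $Z\subseteq E_R$ be the set of points with given itineraries along $\bsig^{(1)}$ and $\bsig^{(2)}$. Fix $\bxi\in Z$ and $i$. Cut $(l_0,N]$ into at most $N/W+1$ windows of length at most $W$. Let $l'$ be the first return of $\bxi$ in a window. We claim that every return $l>l'+p$ in the same window is forced.

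Let $\bxi'\in Z\cap Q_{l-1}(\bxi)$. The $i$-th coordinate of $\bsig^{(i)}+t_{l'}\be_i$ is the larger of the two. Hence $x_{l'}(\bxi')=u(\bzeta)x_{l'}(\bxi)$, where
$$\zeta_i=B^{l'}(\xi_i'-\xi_i),\qquad\|\bzeta\|\le B^{l'}\|\bxi'-\bxi\|\le B^{-p}.$$
By \eqref{eq:partition}, $|\xi'_i-\xi_i|<B^{-l'-W}<B^{-l}$. So the $i$-th digits of $Q_l(\bxi')$ and $Q_l(\bxi)$ differ by at most one, which proves the claim.

It follows that $\bxi$ has at most $(p+1)(N/W+1)=R/2+p+1$ unforced returns, and this is at most $R$ for large $R$. Lemma~\ref{lem:forced} gives
$$\#Z\le\big((C+3)\log B\big)^{2N}B^{N+6l_0}.$$
Finally, the chain rule for entropy gives
$$\log\#E_R\le H(\bsig^{(1)})+H(\bsig^{(2)})+\max_Z\log\#Z.$$
This proves \eqref{eq:goal}.
\end{proof}

\subsection{From pairs to all dimensions}\label{sec:pairs}
Now $d\ge3$ is arbitrary, while $\Xi(m)$ and $\cD_{\omega,R}$ still denote subsets of $[0,1)^2$. We use Shearer's inequality \cite{CGFS86} in the following form: a finite set $E\subset\bZ^n$, with projections $E_{ij}$ to the coordinate planes, satisfies $(\#E)^{n-1}\le\prod_{i<j}\#E_{ij}$.

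\begin{proof}[Proof of Theorem~\ref{thm:Littlewood}]
By a theorem of Khintchine \cite[Satz 4]{Khi26}, for every real $\xi_1$ there is a $\theta_1$ with $\inf_{q\ge1}q\|q\xi_1-\theta_1\|_\bZ>0$. Taking $\xi_j=0$ and $\theta_j=\frac12$ for $j\ge2$ shows that $\Xi$ contains a line. So $\dim_H\Xi\ge1$.

For the upper bound, note that dropping factors can only increase the product in the definition of $\Xi$. So every point of $\Xi\cap[0,1)^n$ belongs, for some $m$, to
$$\Xi_m=\{\bxi\in[0,1)^n:(\xi_i,\xi_j)\in\Xi(m)\text{ for all }i<j\}.$$
Fix $m$ and $\eta>0$, and choose an integer $\omega>12/\eta$. Choose an integer $\kappa\ge2$ such that the inner upper limit in Proposition~\ref{prop:pairs} is less than $1+\eta$ at every parameter $\kappa'\ge\kappa$. Let $J=\binom n2$. For $0\le s\le J$ put $R_s=\kappa^sR$, $T_s=\omega R_s$, and
$$V_s=\big(\Xi(m)\setminus\cD_{\omega,R_s}\big)\cup\bigcup_{s'<s}\big(\Xi(m)\cap\cD_{\omega,R_{s'}}\big).$$
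Apply \eqref{eq:nonDioph} in the plane to the first set, and Proposition~\ref{prop:pairs} to the others. For all large $R$ this gives
$$\cN(V_s,T_s)\le(J+1)e^{(1+\eta)T_s}.$$

A point of $\Xi(m)$ lies outside $V_s$ only if $s$ is the first index for which it belongs to $\cD_{\omega,R_s}$. So it lies outside at most one of the $J+1$ sets $V_s$. Consequently, for each $\bxi\in\Xi_m$ there is an $s$ such that all $J$ pairs $(\xi_i,\xi_j)$ lie in $V_s$. By Shearer's inequality, the points with a given $s$ meet at most $\cN(V_s,T_s)^{n/2}$ grid cubes of side $e^{-T_s}$. Letting $R\to\infty$, we obtain $\dim_H\Xi_m\le(1+\eta)n/2$. Since $\eta$ and $m$ are arbitrary, $\dim_H\Xi\le\frac{d-1}2$.
\end{proof}

\end{document}
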